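\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\d{\mathrm d}
\def\E{\mathrm E}
\def\P{\Pr}
\def\1{{\bf 1}}
\def\var{\operatorname{var}}
\def\wh{\widehat}
\newcommand{\noi}{\noindent}

\begin{document}

\title{Optimal panel length for estimating the distribution of the\\ autoregressive coefficient from random-coefficient\\ AR(1) data with common shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how long $N$ random-coefficient AR(1) series with common and idiosyncratic shocks must be for the distribution function $G$ of the coefficient to be estimated as if the coefficients were observed. Let $n$ be the length of the series and let $G$ be H\"older continuous with exponent $\varrho\in(0,1]$. The empirical process of the lag~1 sample autocorrelations converges to a Brownian bridge when $N=o(n^\varrho)$. This condition is sharp, and the shocks need only have finite variance. In the presence of a common shock we obtain a necessary and sufficient condition for an individual $G$, and we find the limit when $N$ is proportional to $n$. Finally, for shocks with a finite moment of order above two, the exact threshold over all estimators is shown to be $N=o((n\log n)^\varrho)$.
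\end{abstract}

\section{Introduction}

Members of a large population often follow the same kind of dynamics but differ in persistence. A basic model of this situation, going back to Robinson \cite{Rob} and Granger \cite{Gra}, is a panel of stationary random-coefficient AR(1) processes
\begin{equation}\label{model}
X_i(t)=a_iX_i(t-1)+\zeta_i(t),\qquad \zeta_i(t)=b_i\eta(t)+c_i\xi_i(t),
\end{equation}
with a common shock $\eta$ and idiosyncratic shocks $\xi_i$. One observes $X_i(t)$ for $1\le i\le N$, $1\le t\le n$, and wishes to estimate the distribution function (d.f.) $G$ of the coefficients $a_i\in(-1,1)$.

Moments of $G$ were estimated in \cite{Rob}, and a parametric model was treated in \cite{BSG}. Leipus, Philippe, Pilipauskait\.e and Surgailis \cite{LPPS} compared the two empirical d.f.s
$$
\wh G_{N,n}(x):=\frac1N\sum_{i=1}^N\1(\wh a_i\le x),\qquad \wh G_N(x):=\frac1N\sum_{i=1}^N\1(a_i\le x),
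$$
where $\wh a_i$ is the lag~1 sample autocorrelation of $X_i$. Their main result \cite[Theorem~3.1]{LPPS} is
\begin{equation}\label{fclt}
N^{1/2}(\wh G_{N,n}-G)\ \Rightarrow\ W,
\end{equation}
where $W$ is the centered Gaussian process with covariance $G(x\wedge y)-G(x)G(y)$. It assumes that the shocks have a moment of order $2p>2$, that $\E(1-|a_1|)^{-1}<\infty$, that $G$ is $\varrho$-H\"older, and that
\begin{equation}\label{old}
N=o\big(n^{\frac{2\varrho}{\varrho+p}(\frac p2\wedge(p-1))}\big).
\end{equation}
The exponent in \eqref{old} is always less than $\varrho$. It equals $2/3$ for $\varrho=1$, $p=2$, and tends to $0$ as $p\downarrow1$. The later paper \cite{LPPS2} rests on the same deviation bound for $\wh a_i$.

Wider ranges are known for independent units and smooth distributions. Okui and Yanagi \cite{OY} obtained a model-free version of \eqref{fclt} for three times differentiable d.f.s under $N^{3+\epsilon}/n^4\to0$. Jochmans and Weidner \cite{JW} studied independent noisy measurements of location-scale type, reaching $N=o(n^2)$, and $N=o(n^4)$ after bias correction. Neither result covers the setting of \cite{LPPS}. We show that such ranges are impossible for $\wh G_{N,n}$ once either independence or smoothness is given up. Our results are the following.
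\begin{enumerate}
\item Convergence \eqref{fclt} holds whenever $N=o(n^\varrho)$. Finite variance suffices, and the condition $\E(1-|a_1|)^{-1}<\infty$ is not needed. The range is sharp for every $\varrho$ and every law of the shocks (Theorem~\ref{T1}).
\item With a common shock and a mild condition on $G$ near $\pm1$, the modulus of continuity of $G$ decides exactly when \eqref{fclt} holds (Theorem~\ref{T2}). For every $G$ with a bounded density, however smooth, \eqref{fclt} is equivalent to $N=o(n)$.
\item Under the moment condition of \cite{LPPS}, another estimator is asymptotically equivalent to $\wh G_N$, uniformly over H\"older balls, when $N=o((n\log n)^\varrho)$ (Theorem~\ref{T3}). Outside this range no estimator has that property, even for independent Gaussian series (Theorem~\ref{T4}).
\end{enumerate}

The proofs regard the sample autocorrelation as a random function of the true coefficient and bound its error for all values of the coefficient at once. For one series and a nonrandom sequence of coefficients, limit theory under finite variance was given by Giraitis and Phillips \cite{GP}. Our expansions in the autocovariances of the innovations are of the kind used by Box and Pierce \cite{BP}. It is well known in other panel problems that a common shock does not average out across units; see \cite{AXW} for impulse responses and \cite{CP} for a correction when the mean coefficient is estimated. The last step of our estimator is the deconvolution kernel of \cite{SC}, studied for vanishing error variance in \cite{GE}. The lower bound uses a high-frequency perturbation in the manner of Fan \cite{Fan}.

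Section 2 deals with a single series and Section 3 with the empirical d.f. The new estimator is constructed in Section 4, and the lower bound is proved in Section 5. The longer auxiliary proofs form the Appendix.

Throughout, $C$ and $c_0$ are positive constants that do not depend on $N,n$ and may differ between occurrences. We write $\|\cdot\|$ for the supremum norm and $\Rightarrow$ for weak convergence with respect to this norm on $[-1,1]$. For $x\in\R^n$, $|x|$ is the Euclidean norm and $x^\circ:=x/|x|$, with $0^\circ:=0$.

\section{Uniform approximation of the sample autocorrelation}

\noi{\bf Assumption A}\ \ The four families $\{\eta(t)\}$, $\{\xi_i(t)\}$, $\{(b_i,c_i)\}$, $\{a_i\}$ are mutually independent, and each consists of independent identically distributed (i.i.d.) elements. The variables $\eta(t)$ and $\xi_i(t)$ have mean $0$ and variance $1$, $b_i^2+c_i^2>0$ a.s., and $a_i\in(-1,1)$ has a continuous d.f.\ $G$.
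\smallskip

This assumption is in force throughout, and $X_i(t)=\sum_{j\ge0}a_i^j\zeta_i(t-j)$. Our statistics do not change when a series is multiplied by a positive constant, so we may and do assume $b_i^2+c_i^2=1$. Put
$$
\kappa_i:=b_i^2,\qquad \bar\kappa:=\E\kappa_1 .
$$
A common shock is present exactly when $\bar\kappa>0$. In the rest of this section we drop the index $i$.

For $u\in(-1,1)$ let $X_u(t):=\sum_{j\ge0}u^j\zeta(t-j)$ and $\bar X:=n^{-1}\sum_{t=1}^nX_u(t)$. Set $Y(t):=X_u(t)-\bar X$ for $1\le t\le n$ and $Y(t):=0$ otherwise. Define
\begin{equation}\label{stat}
\Gamma_k:=\sum_{t\in\Z}Y(t)Y(t+k),\qquad \wh a(u):=\frac{\Gamma_1}{\Gamma_0},\qquad
\wh e(u):=\big((Y(t)-\wh a(u)Y(t-1))_{t=1}^n\big)^\circ .
\end{equation}
Thus $|\wh a(u)|\le1$, and $\wh e(u)$ is the normalized vector of residuals. Section 4 also uses the Yule--Walker coefficients $\wh\phi_k(u)$ of an AR(3) fit, defined by
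\begin{equation}\label{YW}
\sum_{k=1}^3\Gamma_{j-k}\wh\phi_k(u)=\Gamma_j,\qquad j=1,2,3.
\end{equation}
The matrix in \eqref{YW} is positive definite if $\Gamma_0>0$. If $\Gamma_0=0$, all these statistics are set to zero. Their observed values correspond to $u=a$.

Write $\zeta^\circ$, $\eta^\circ$ for the normalized vectors $(\zeta(t))_{t=1}^n$, $(\eta(t))_{t=1}^n$, and put
$$
r_j:=\frac1n\sum_{t=1}^n\zeta(t)\zeta(t-j),\qquad Z_n(u):=n^{1/2}(1-u^2)\sum_{j\ge1}u^{j-1}r_j .
$$
The variables $n^{1/2}r_j$, $j\ge1$, are orthonormal. Define $r_j^\eta$ and $Z_n^\eta$ in the same way from $\eta$. Then $\E[r_j\,|\,\eta]=\bar\kappa r_j^\eta$ for $j\ge1$. We assume $n\ge8$ from now on.

\begin{prop}\label{P1}
Let $\alpha\in(1/2,1]$. There is a random variable $T=T_n\ge1$, a function of $\{\zeta(t)\}$ only, such that
\begin{equation}\label{Tb}
\E T^2\le C,\qquad n^{1/2}(|r_1|+|r_2|)\le T,\qquad |Z_n(u)|\le T(1-u^2)^{1-\alpha}\quad(|u|<1),
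\end{equation}
and the following holds a.s. For every $u\in(-1,1)$ with $\tau=\tau(u):=Tn^{-1/2}(1-u^2)^{-\alpha}\le1$, we have $r_0\ge1/2$ and
\begin{align}
|\wh a(u)-u|&\le(1-u^2)\tau/4,\label{e1}\\
|\wh a(u)-u-n^{-1/2}Z_n(u)/r_0|&\le C\tau^2,\label{e2}\\
|\wh\phi_1(u)-u-r_1/r_0|+|\wh\phi_2(u)-(r_2-ur_1)/r_0|&\le C\tau Tn^{-1/2},\label{e3}\\
|\wh e(u)-\zeta^\circ|&\le C\tau.\label{e4}
\end{align}
Here $C$ depends only on $\alpha$ and the laws of $\eta(0)$ and $\xi(0)$.
\end{prop}

The proof is given in the Appendix. For $\alpha\in(1/2,1]$ and $x,y\in[-1,1]$ put
$$
d_\alpha(x,y):=\Big|\int_x^y(1-s^2)^{\alpha-1}\d s\Big|,\qquad
\omega_n:=\sup\{|G(x)-G(y)|:\ d_\alpha(x,y)\le n^{-1/2}\}.
$$
We have $d_\alpha(x,y)\ge|x-y|$, with equality for $\alpha=1$. Hence $\omega_n\to0$. An interval of $d_\alpha$-length $\lambda n^{-1/2}$ has $G$-measure at most $(1+\lambda)\omega_n$. Let $\mathcal Z:=\sigma(\eta,\xi,b,c)$.

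\begin{cor}\label{C1}
If $x\in[-1,1]$ and $\1(\wh a(u)\le x)\ne\1(u\le x)$, then either $d_\alpha(u,x)\le Tn^{-1/2}$ or $\tau(u)>1$. Moreover,
\begin{equation}\label{mis}
\sup_x\P\big(\1(\wh a(a)\le x)\ne\1(a\le x)\,\big|\,\mathcal Z\big)\le CT\omega_n .
\end{equation}
\end{cor}

\noi{\sc Proof.} Let $\tau(u)\le1$. By \eqref{e1}, $1-s^2\ge(1-u^2)/2$ for $s$ between $u$ and $\wh a(u)$. Therefore $d_\alpha(u,\wh a(u))\le(1-u^2)^\alpha\tau=Tn^{-1/2}$. This proves the first claim, as $x$ lies between $u$ and $\wh a(u)$. If $\tau(u)>1$, then $d_\alpha(|u|,1)\le(1-|u|)^\alpha/\alpha\le2Tn^{-1/2}$. So the event in \eqref{mis} confines $a$ to three intervals of $d_\alpha$-length at most $2Tn^{-1/2}$. Since $a$ is independent of $\mathcal Z$, \eqref{mis} follows. \hfill$\Box$

\begin{cor}\label{C2}
Let $u_n\to x_0\in(-1,1)$, and let $\nu,\nu'$ be independent standard normal variables, independent of $\kappa$. Then
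$$
\big(n^{1/2}(\wh a(u_n)-u_n),\,Z_n^\eta(x_0)\big)\ \to_{\rm d}\ (1-x_0^2)^{1/2}\big(\kappa\nu+(1-\kappa^2)^{1/2}\nu',\ \nu\big).
$$
\end{cor}

\noi{\sc Proof.} Since $r_0\to1$ a.s., \eqref{e2} allows us to replace the first coordinate by $Z_n(u_n)$. By orthonormality, $Z_n(u_n)-Z_n(x_0)\to0$ in $L^2$, and the terms with $j>J$ contribute at most $|x_0|^J$ in $L^2$ to $Z_n(x_0)$ and to $Z_n^\eta(x_0)$.

Given $(b,c)$, the vectors $(\zeta(t)\zeta(t-j),\eta(t)\eta(t-j))_{1\le j\le J}$ form a stationary, $J$-dependent, serially uncorrelated sequence. Their coordinates have mean $0$ and variance $1$. The two coordinates with the same $j$ have correlation $\kappa$, and all other correlations vanish. Apply the central limit theorem for $J$-dependent sequences and let $J\to\infty$. \hfill$\Box$

\section{Weak convergence of the empirical process}

Let $\mathcal G(\varrho,L)$ be the class of d.f.s supported on $[-1,1]$ with $|G(x)-G(y)|\le L|x-y|^\varrho$ for all real $x,y$. Put $H_n(x):=\P(\wh a_1\le x\,|\,\eta)$.

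\begin{theorem}\label{T1}
Let Assumption A hold, $\alpha\in(1/2,1]$, $\varrho\in(0,1]$ and $N,n\to\infty$.

\noi{\rm(i)} With $C$ independent of $G$,
\begin{equation}\label{main}
\E\|H_n-G\|^2\le C\omega_n^2,\qquad
N^{1/2}\,\E\|\wh G_{N,n}-\wh G_N-(H_n-G)\|\le C(\omega_n^{1/4}+N^{-1/4}).
\end{equation}
Convergence \eqref{fclt} holds if and only if $N^{1/2}\|H_n-G\|\to_{\rm p}0$. In particular, it holds if $N\omega_n^2\to0$.

\noi{\rm(ii)} If $G\in\mathcal G(\varrho,L)$, then $\|\E\wh G_{N,n}-G\|\le CLn^{-\varrho/2}$, and \eqref{fclt} holds provided
\begin{equation}\label{new}
N=o(n^\varrho).
\end{equation}

\noi{\rm(iii)} For the $\varrho$-H\"older d.f.\ $G(x)=(2x)^\varrho$, $0\le x\le1/2$, condition \eqref{new} is necessary for \eqref{fclt}, whatever the laws of the shocks and of $(b_1,c_1)$.
\end{theorem}

\noi{\sc Proof.} (i) Conditioning \eqref{mis} on $\eta$ gives
$$
\|H_n-G\|\ \le\ \sup_x\P\big(\1(\wh a_1\le x)\ne\1(a_1\le x)\,\big|\,\eta\big)\ \le\ C\omega_n\E[T\,|\,\eta].
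$$
This proves the first bound. The pairs $(\wh a_i,a_i)$ are i.i.d.\ given $\eta$, so the second bound follows from Lemma~\ref{L} of the Appendix, applied conditionally.

Thus $N^{1/2}(\wh G_{N,n}-G)=U_N+B_{N,n}+o_{\rm p}(1)$ uniformly, where $U_N:=N^{1/2}(\wh G_N-G)$ and $B_{N,n}:=N^{1/2}(H_n-G)$ are independent. Donsker's theorem gives $U_N\Rightarrow W$, and sufficiency follows.

Conversely, suppose \eqref{fclt} holds. Then $U_N(x)$ and $U_N(x)+B_{N,n}(x)$ have the same Gaussian limit. Dividing their characteristic functions shows that $B_{N,n}(x)\to_{\rm p}0$ for each $x$. Also, $B_{N,n}$ is asymptotically equicontinuous in probability, being the difference of two such processes. Hence $\|B_{N,n}\|\to_{\rm p}0$.

(ii) Take $\alpha=1$. Then $\omega_n\le Ln^{-\varrho/2}$, and $\E\wh G_{N,n}=\E H_n$.

(iii) By (i) and the Paley--Zygmund inequality, for any $G$,
\begin{equation}\label{PZ}
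\liminf_{n\to\infty}\frac{\E\|H_n-G\|}{\omega_n}>0\quad\text{implies that \eqref{fclt} is equivalent to }N\omega_n^2\to0.
\end{equation}
For the given $G$ and $\alpha=1$ we have $G(0)=0$ and $\omega_n=G(n^{-1/2})=2^\varrho n^{-\varrho/2}$. By Corollary~\ref{C2},
$$
\E H_n(0)\ \ge\ \omega_n\inf_{0\le u\le n^{-1/2}}\P\big(n^{1/2}(\wh a(u)-u)\le-1\big)=\omega_n(\Phi(-1)+o(1)),
$$
where $\Phi$ is the standard normal d.f. So \eqref{PZ} applies. \hfill$\Box$
\medskip

With a common shock, the necessity of $N\omega_n^2\to0$ is not confined to special examples. We use the following condition on a density $g$ of $G$:
\begin{equation}\label{tail}
g(x)\le C(1-x^2)^{\beta-1}\quad\text{for some }\beta>1/2 .
\end{equation}

\begin{theorem}\label{T2}
Let Assumption A hold with $\bar\kappa>0$. Suppose that, for some $\ell\in(0,1)$ with $G(\ell)>G(-\ell)$, $G$ has a density on $\{\ell\le|x|<1\}$ satisfying \eqref{tail}. Let $\omega^*$ be the ordinary modulus of continuity of $G$ on $[-\ell,\ell]$. Then, as $N,n\to\infty$, \eqref{fclt} holds if and only if
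$$
N^{1/2}\omega^*(n^{-1/2})\to0 .
$$
In particular, $N=o(n)$ is necessary, and it is sufficient if $G$ is Lipschitz on $[-\ell,\ell]$.
\end{theorem}

\noi{\sc Proof.} Choose $1/2<\alpha<\beta\wedge1$. Subadditivity gives $\omega^*(t)\ge c_0t$ for $t\le1$. On $[-\ell,\ell]$ the metric $d_\alpha$ is equivalent to the Euclidean one, and outside this interval $G$ is $d_\alpha$-Lipschitz. Hence $\omega_n\asymp\omega^*(n^{-1/2})$, and it suffices to verify the hypothesis of \eqref{PZ}. Note that \eqref{tail}, $\beta/\alpha>1$ and $\E T^2\le C$ give
\begin{equation}\label{layer}
\P(\tau(a)>1)\le C\,\E\big(1\wedge Tn^{-1/2}\big)^{\beta/\alpha}=o(n^{-1/2})=o(\omega_n).
\end{equation}

Take $x_n\in[-\ell,\ell]$ with $G(x_n+n^{-1/2})-G(x_n)\ge c_0\omega_n$. Arguing along subsequences, we may assume $x_n\to x_0$. Let $\sigma_n$ be the sign of $Z_n^\eta(x_0)$. Then
$$
I_n:=\E\,\sigma_n(H_n(x_n)-G(x_n))=\int\E\,\sigma_n\big\{\1(\wh a(u)\le x_n)-\1(u\le x_n)\big\}\,\d G(u).
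$$
Write $u=x_n+yn^{-1/2}$ and fix $M>1$. By Corollary~\ref{C1} and \eqref{layer}, the range $|y|>M$ contributes, in absolute value, at most
$$
C\omega_n\E\,T\1(T>M)+o(\omega_n)\le C\omega_n/M+o(\omega_n).
$$
By Corollary~\ref{C2}, $\E\sigma_n\to0$, and the integrand converges uniformly in $|y|\le M$ to
$$
\psi(y):=-\tfrac12\P\big(|y(1-x_0^2)^{-1/2}+(1-\kappa^2)^{1/2}\nu'|<\kappa|\nu|\big).
$$
This function is continuous, and it is strictly negative because $\P(\kappa>0)>0$. The range $|y|\le M$ has $G$-measure at most $CM\omega_n$. Keeping only the contribution of $\psi$ on $[0,1]$, we obtain
$$
\limsup I_n/\omega_n\le c_0\max_{[0,1]}\psi+C/M .
$$
The right side is negative for large $M$. Since $\E\|H_n-G\|\ge|I_n|$, the proof is complete. \hfill$\Box$
\medskip

The next result describes what happens at the threshold.

\begin{prop}\label{P2}
Let Assumption A hold, and let $G$ have a continuous density $g$ on $(-1,1)$ satisfying \eqref{tail}. If $N,n\to\infty$ and $N/n\to\lambda\in[0,\infty)$, then
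$$
N^{1/2}(\wh G_{N,n}-G)\ \Rightarrow\ W+\lambda^{1/2}\bar\kappa\,gZ .
$$
Here $Z$ is a centered Gaussian process, independent of $W$, with covariance $(1-x^2)(1-y^2)/(1-xy)$, and $gZ:=0$ at $\pm1$.
\end{prop}

\noi{\sc Proof.} Take $1/2<\alpha<\beta\wedge1$, so that $\omega_n\le Cn^{-1/2}$ and \eqref{layer} holds. Put $F_n(x):=\P(\wh a(a)\le x\,|\,\mathcal Z)$ and $\Delta_n:=n^{1/2}(F_n-G)+gZ_n$. By \eqref{Tb} and \eqref{mis}, $\|\Delta_n\|\le CT$.

Termwise differentiation shows that $\E\sup_{|u|\le\ell}|Z_n'(u)|$ is bounded in $n$ for each $\ell<1$. So \eqref{e2} gives $\wh a(u)-u=n^{-1/2}(Z_n(x)+o_{\rm p}(1))$ uniformly in $|x|\le\ell$, $|u-x|\le Tn^{-1/2}$. Together with Corollary~\ref{C1} and \eqref{layer}, this yields
$$
F_n(x)=G(x-n^{-1/2}Z_n(x))+o_{\rm p}(n^{-1/2})
$$
uniformly in $|x|\le\ell$. Hence $\sup_{|x|\le\ell}|\Delta_n(x)|\to_{\rm p}0$. Corollary~\ref{C1}, \eqref{Tb}, \eqref{tail} and \eqref{layer} also give
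$$
\sup_{|x|>\ell}|\Delta_n(x)|\le CT(1-\ell+Tn^{-1/2})^{\beta-\alpha}+o_{\rm p}(1).
$$
Thus $\|\Delta_n\|\to0$ in probability, and in $L^1$ by uniform integrability. Conditioning on $\eta$, we get $\E\|n^{1/2}(H_n-G)+\bar\kappa gZ_n^\eta\|\to0$.

Finally, $gZ_n^\eta\Rightarrow gZ$. Indeed, the finite-dimensional distributions converge as in Corollary~\ref{C2}, and tightness follows from the bound on the derivative and from \eqref{Tb}, both applied with $\zeta=\eta$. The claim now follows from \eqref{main}, the independence of $\wh G_N$ and $\eta$, and the symmetry of $Z$. \hfill$\Box$

\begin{rem}{\rm
When $g(x)$ behaves like $(1-x)^{\beta-1}$ at $1$, aggregation under a common shock produces long memory for $1/2<\beta<1$; see \cite{Zaf}. This case lies outside the assumptions of \cite{LPPS}, as noted in Remark 3.1 there, but it is allowed in Theorem~\ref{T2} and Proposition~\ref{P2}. The extra term in Proposition~\ref{P2} is also consistent with the simulations in \cite[Section~6]{LPPS}, where the size of the Kolmogorov--Smirnov test deteriorates as the common shock becomes stronger.}
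\end{rem}

\section{Estimation from shorter panels}

We now construct an estimator that works beyond the range \eqref{new}.
\smallskip

\noi{\bf Assumption B}\ \ Assumption A holds, $G\in\mathcal G(\varrho,L)$ with $\varrho\in(0,1]$, and $\E|\eta(0)|^{2p}+\E|\xi_1(0)|^{2p}<\infty$ for some $p>1$.
\smallskip

The construction rests on \eqref{e3}. Let $\mu:=r_1^\eta$. The error $\wh\phi_{i1}-a_i$ is close to $r_{i1}$, which does not involve $a_i$. Given $\eta$ and $(b_i,c_i)$, it is nearly normal with mean $\kappa_i\mu$ and variance $(1-\kappa_i^2)/n$. Replacing $\mu$ by a normal variable of variance $1/n$, drawn independently for each $i$, therefore makes the errors nearly i.i.d.\ $\mathcal N(0,1/n)$. Moreover, $\mu$ can be estimated, because $\E[r_{i2}-a_ir_{i1}\,|\,\eta,a_i]$ is linear in $a_i$ with slope $-\bar\kappa\mu$.
\smallskip

\noi{\bf Step 1}\ \ Compute $\wh a_i$, $\wh e_i$, $\wh\phi_{i1}$, $\wh\phi_{i2}$ from \eqref{stat}--\eqref{YW}. With $\|\cdot\|_F$ the Frobenius norm, put
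$$
\mathbf M:=\frac1N\sum_{i=1}^N\wh e_i\wh e_i^{\top},\qquad \wh\kappa_0:=\|\mathbf M\|_F\vee\frac1{\log N},\qquad
\wh\kappa_i:=\frac{\wh e_i^{\top}\mathbf M\wh e_i}{\wh\kappa_0}\in[0,1].
$$

\noi{\bf Step 2}\ \ Let $V_i$ be the point of $[-B,B]$ nearest to $\wh\phi_{i2}$, where $B:=N^{1/4}n^{-1/2}$. Let $\wh s$ be the slope in the least squares regression of $V_i$ on $(1,\wh a_i)$, or $0$ if it is undefined. Put $\wh\mu:=-\wh s/\wh\kappa_0$.
\smallskip

\noi{\bf Step 3}\ \ Draw i.i.d.\ standard normal $\nu_i$, independent of the panel. Let $\wh F$ be the empirical d.f.\ of
$$
A_i:=\wh\phi_{i1}+\wh\kappa_i(n^{-1/2}\nu_i-\wh\mu),\qquad 1\le i\le N.
$$

\noi{\bf Step 4}\ \ Fix $\epsilon>0$ and a kernel $K$ whose Fourier transform $\mathcal FK$ is real, even, infinitely differentiable, supported on $[-1,1]$ and equal to $1$ at $0$. Define $K^*$ and the estimator $\widetilde G_{N,n}$ by
$$
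h:=(\epsilon n\log N)^{-1/2},\qquad \mathcal FK^*(s):=\mathcal FK(hs)\,{\rm e}^{s^2/(2n)},\qquad \widetilde G_{N,n}:=\wh F*K^* .
$$

No knowledge of the laws of the shocks is used beyond the choice of $\epsilon$, and one need not know whether $\bar\kappa>0$. In this section and in the proof of Proposition~\ref{P3}, these laws and that of $(b_1,c_1)$ are fixed, and all bounds are uniform in $G\in\mathcal G(\varrho,L)$. The letter $\delta$ denotes a positive number that depends only on $p,\varrho$ and may decrease between occurrences.

Considering the cases $n\ge N^{1/\varrho}$ and $\log n<\varrho^{-1}\log N$ separately, we see that, for $N\ge3$,
\begin{equation}\label{nN}
N\le(n\log n)^\varrho\quad\text{implies}\quad n\ge\varrho N^{1/\varrho}/\log N .
\end{equation}
In the same way, if $N\to\infty$, then $N=o((n\log n)^\varrho)$ implies $N=o((n\log N)^\varrho)$.

\begin{prop}\label{P3}
Let Assumption B hold, $N\to\infty$ and $N\le(n\log n)^\varrho$. On an extension of the probability space there are variables $\gamma_i$ and $\Lambda_i\ge0$, and an event $\Omega$ with $\P(\Omega)\to1$, with the following properties.

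\noi{\rm(a)} The family $\{a_i\}$ is independent of $(\eta,\{(\gamma_i,\Lambda_i)\})$. Given $\eta$, the pairs $(\gamma_i,\Lambda_i)$ are i.i.d.\ and $\gamma_i$ is standard normal.

\noi{\rm(b)} $\E\Lambda_i\le Cn^{-1/2}N^{-\delta}$.

\noi{\rm(c)} On $\Omega$, $|A_i-a_i-n^{-1/2}\gamma_i|\le\Lambda_i$ for all $i$ with $1-a_i^2>\Lambda_i$.
\end{prop}

The proof is given in the Appendix.

\begin{theorem}\label{T3}
Let Assumption B hold and let $N,n\to\infty$ so that
\begin{equation}\label{opt}
N=o\big((n\log n)^\varrho\big).
\end{equation}
There is $\epsilon_0=\epsilon_0(p,\varrho)>0$ such that, for every fixed $\epsilon\in(0,\epsilon_0]$,
\begin{equation}\label{oracle}
N^{1/2}\|\widetilde G_{N,n}-\wh G_N\|\to_{\rm p}0\quad\text{uniformly in }G\in\mathcal G(\varrho,L).
\end{equation}
In particular, $N^{1/2}(\widetilde G_{N,n}-G)\Rightarrow W$.
\end{theorem}

\noi{\sc Proof.} The function $y\mapsto hK^*(hy)$ has Fourier transform $\mathcal FK(s)N^{\epsilon s^2/2}$. This transform is supported on $[-1,1]$, and it and its first three derivatives are bounded by $CN^\epsilon$. Hence $|hK^*(hy)|\le CN^\epsilon(1+|y|)^{-3}$, and
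\begin{equation}\label{Kb}
\int K^*(y)\,\d y=1,\qquad \int(1+|y|/h)|K^*(y)|\,\d y\le CN^\epsilon .
\end{equation}

Let $F^0$ be the empirical d.f.\ of the i.i.d.\ variables $A_i^0:=a_i+n^{-1/2}\gamma_i$. By (c), on $\Omega$,
$$
|\wh F(x)-F^0(x)|\le\frac1N\sum_{i=1}^N\big\{\1(A_i^0-\Lambda_i\le x)-\1(A_i^0+\Lambda_i\le x)\big\}+\frac1N\sum_{i=1}^N\1(1-a_i^2\le\Lambda_i).
$$
By (a), each of the two averages has conditional mean, given $\eta$, at most $q:=2L\,\E[\Lambda_1^\varrho\,|\,\eta]$. By (b), Jensen's inequality and \eqref{nN}, $\E q\le CN^{-1/2-\delta}$. Applying Lemma~\ref{L} conditionally to the first average, we obtain
\begin{equation}\label{FF}
\E\,\1_\Omega\|\wh F-F^0\|\le2\E q+CN^{-1/2}\big((\E q)^{1/4}+N^{-1/4}\big)\le CN^{-1/2-\delta}.
\end{equation}

Next, write
$$
F^0*K^*(x)-\wh G_N(x)=\int\frac1N\sum_{i=1}^N\big\{\1(A_i^0+y\le x)-\1(a_i\le x)\big\}K^*(y)\,\d y .
$$
The convolution of $K^*$ with the $\mathcal N(0,1/n)$ density is $h^{-1}K(\cdot/h)$. So the left side has expectation $\int(G(x-hy)-G(x))K(y)\,\d y=O(h^\varrho)$, uniformly in $x$. For large $N$ we have $h\le n^{-1/2}$, and the two indicators differ with probability at most $Cn^{-\varrho/2}(1+|y|/h)^\varrho$. Lemma~\ref{L} for each $y$ and \eqref{Kb} therefore give
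$$
\E\|F^0*K^*-\wh G_N\|\le Ch^\varrho+CN^{\epsilon-1/2}(n^{-\varrho/8}+N^{-1/4}).
$$
Combining this with \eqref{nN}, \eqref{Kb} and \eqref{FF},
$$
N^{1/2}\,\E\,\1_\Omega\|\widetilde G_{N,n}-\wh G_N\|\le C\Big(\frac N{(\epsilon n\log N)^\varrho}\Big)^{1/2}+CN^{\epsilon-\delta}.
$$
Since $\delta$ does not depend on $\epsilon$, we can take $\epsilon_0:=\delta/2$. \hfill$\Box$

\section{A lower bound for arbitrary estimators}

Condition \eqref{opt} cannot be relaxed, even when the series are independent and the law of the shocks is known.

\begin{theorem}\label{T4}
Let $b_i=0$, $c_i=1$ and $\xi_i(t)\sim\mathcal N(0,1)$. Let $\varrho\in(0,1]$ and $L>1$. If $N,n\to\infty$ and \eqref{opt} fails, then no sequence of estimators, randomized or not, satisfies \eqref{oracle}.
\end{theorem}

\noi{\sc Proof.} Pass to a subsequence on which $N\ge c_0(n\log n)^\varrho$. Then $n\log N\le CN^{1/\varrho}$: this is clear if $n\le N^{1/(2\varrho)}$, and otherwise $\log N\le2\varrho\log n$. In this proof let $h:=\vartheta N^{-1/(2\varrho)}$, with a constant $\vartheta>0$ so small that eventually
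\begin{equation}\label{hs}
64\,nh^2\log(1/h)\le1 .
\end{equation}
We construct two d.f.s in $\mathcal G(\varrho,L)$ that differ by order $N^{-1/2}$ but cannot be distinguished.

The entire function $\varphi(z):=(4z^{-1}\sin(z/4))^4$ is the characteristic function of a symmetric variable $U\in[-1,1]$. It satisfies $|\varphi(z)|\le C{\rm e}^{|{\rm Im}\,z|}(1+|z|)^{-4}$. Inserting a factor ${\rm e}^{-sx}$ and letting $s\downarrow0$, we find
$$
I:=\int_0^\infty\sin(2x)\varphi(x)\,\d x=\E\frac2{4-U^2}>0 .
$$
On $[-1/2,1/2]$ define
$$
v(u):=h^{\varrho-1}\sin(2u/h)\varphi(u/h),\qquad g_\pm:=1-\vartheta'\int|v|+\vartheta'(|v|\pm v).
$$
The function $v$ is odd, and $\int_x^y|v|\le C\min(h^\varrho,h^{\varrho-1}(y-x))\le C(y-x)^\varrho$ for $x<y$. So, for a small constant $\vartheta'>0$, the $g_\pm$ are densities of d.f.s $G_\pm\in\mathcal G(\varrho,L)$. Furthermore,
\begin{equation}\label{sep}
G_\pm(0)\to1/2,\qquad N^{1/2}(G_-(0)-G_+(0))\to2\vartheta'\vartheta^\varrho I>0 .
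\end{equation}

Given $a=u$, one series has the density
$$
f_u(x)=(2\pi)^{-n/2}(1-u^2)^{1/2}\exp\Big\{-\tfrac12(1-u^2)x_1^2-\tfrac12\sum_{t=2}^n(x_t-ux_{t-1})^2\Big\},
$$
which extends holomorphically in $u$ to the unit disc. For $z=u+{\rm i}y$ with $|u|\le1/2$ and $y^2\le1/8$, we have $|f_z(x)|\le Cf_u(x){\rm e}^{y^2|x|^2/2}$. The covariance matrix of $f_u$ has norm at most $(1-|u|)^{-2}\le4$. Therefore
$$
\|f_z\|_{L^1}\le C(1-4y^2)^{-n/2}\le C{\rm e}^{4ny^2}.
$$
By \eqref{hs}, this is at most $C/h$ for $0\le y\le y_0:=4h\log(1/h)$. Now
$$
\int f_u(x)v(u)\,\d u=h^{\varrho-1}\,{\rm Im}\int_{-1/2}^{1/2}f_z(x)\,{\rm e}^{2{\rm i}z/h}\varphi(z/h)\,\d z .
$$
Move the path of integration to the other three sides of the rectangle $[-1/2,1/2]\times[0,y_0]$. On these sides $|{\rm e}^{2{\rm i}z/h}\varphi(z/h)|\le C{\rm e}^{-y/h}(1+|z|/h)^{-4}\le Ch^4$. Hence $\|\int f_uv(u)\,\d u\|_{L^1}\le Ch^{\varrho+2}$. The laws of the whole panel under $G_+$ and $G_-$ are thus at total variation distance at most $CNh^{\varrho+2}\to0$.

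If an estimator $G^*$ satisfied \eqref{oracle}, the binomial central limit theorem would give $N^{1/2}(G^*(0)-G_\pm(0))\to_{\rm d}\mathcal N(0,1/4)$ under $G_\pm$. As the total variation distance tends to zero, both limits would hold under $G_+$. This contradicts \eqref{sep}. \hfill$\Box$

\begin{rem}{\rm
The d.f.s in Theorems~\ref{T1}(iii) and \ref{T4} are supported on $[-1/2,1/2]$, so both thresholds are sharp within the model of \cite{LPPS}. Two questions are left open. We do not know whether \eqref{opt} can be attained with finite variance alone. Also, for an individual $G$ outside the scope of Theorems~\ref{T1}(iii) and \ref{T2}, our only exact criterion is the less explicit one in Theorem~\ref{T1}(i).}
\end{rem}

\section{Appendix: auxiliary results and remaining proofs}

\begin{lemma}\label{L}
Let $(U_i,U_i')$, $1\le i\le N$, be i.i.d.\ pairs of real random variables. Put $f_i(x):=\1(U_i\le x)-\1(U_i'\le x)$ and $q:=\sup_x\P(f_1(x)\ne0)$. Then, with an absolute constant $C$,
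$$
\E\Big\|N^{-1/2}\sum_{i=1}^N(f_i-\E f_i)\Big\|\le C(q^{1/4}+N^{-1/4}).
$$
\end{lemma}

\noi{\sc Proof.} Consider a class of functions bounded by $1$ with second moments less than $\sigma^2$. By \cite[Lemma~3.4.2]{VW}, the expected supremum of its empirical process is at most $CJ(1+J\sigma^{-2}N^{-1/2})$. Here $J:=\int_0^\sigma(1+\log N_{[\,]}(s))^{1/2}\d s$, and $N_{[\,]}(s)$ is the $L^2$ bracketing number.

Indicators of half-lines have bracketing number at most $Cs^{-2}$, $s\le2$, under any law. So in our case $N_{[\,]}(s)\le Cs^{-4}$ and $J\le C\sigma\log^{1/2}(3/\sigma)$. With $\sigma^2:=q+N^{-1}$, the bound is at most $C(\sigma^{1/2}+N^{-1/2}\log(3N))$, which gives the claim. \hfill$\Box$
\medskip

\noi{\sc Proof of Proposition \ref{P1}.} {\it Definition of $T$.} Write $w:=(1-u^2)^\alpha$. Let $(\pi_j)$ be an orthonormal sequence of random variables. The series in $f(u):=w\sum_{j\ge0}u^j\pi_j$ converges a.s.\ for all $|u|<1$, and $\|f'(u)\|_{L^2}\le C(1-u^2)^{\alpha-3/2}$. This bound is integrable because $\alpha>1/2$. From $\sup|f|\le|f(0)|+\int_{-1}^1|f'|$ and Minkowski's inequality,
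\begin{equation}\label{max}
\E\sup_{|u|<1}f(u)^2\le C .
\end{equation}
Put
$$
P_k(u):=\sum_{t=1}^nX_u(t-k)\zeta(t)=n\sum_{j\ge0}u^jr_{j+k},\qquad \mathcal J:=\{t\in\Z:\ |t|\le3\text{ or }|t-n|\le3\},
$$
and
$$
T:=1+n^{1/2}\1(r_0<\tfrac12)+n^{-1/2}\Big|\sum_{t=1}^n\zeta(t)\Big|
+\sup_{|u|<1}w\Big\{\sum_{t\in\mathcal J}|X_u(t)|+n^{-1/2}\sum_{k=1}^3|P_k(u)|\Big\}.
$$
Since $\zeta(0)^2\le\eta(0)^2+\xi(0)^2$, there is a constant $C_1$ with $\E[\zeta(0)^2\wedge C_1\,|\,b,c]\ge3/4$ for all $(b,c)$. Chebyshev's inequality for these truncated variables gives $\P(r_0<1/2)\le C/n$. With \eqref{max}, this proves $\E T^2\le C$. The other bounds in \eqref{Tb} follow from $P_k(0)=nr_k$ and $Z_n=n^{-1/2}(1-u^2)P_1$.

It suffices to prove the remaining claims for $\tau$ below a small absolute constant, with an absolute constant in place of $1/4$ in \eqref{e1}. One then replaces $T$ by a large multiple of itself. So let $\tau$ be small; all $O(\cdot)$ below have absolute constants. Then $T\le n^{1/2}\tau<n^{1/2}$, whence $r_0\ge1/2$. Also $|P_k|\le n\tau$, and for $t\in\mathcal J$ we have $|\zeta(t)|=|X_0(t)|\le T$ and $|X_u(t)|\le n^{1/2}\tau$.

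\smallskip
{\it Sample mean and end terms.} Let $m:=(1-u)\bar X$. Summing the recursion gives $nm=\sum_{t=1}^n\zeta(t)+u(X_u(0)-X_u(n))$. Since $2(1-u)\ge1-u^2\ge w^2$, it follows that
\begin{equation}\label{mean}
|m|\le2Tn^{-1/2},\qquad|\bar X|\le4n^{1/2}\tau^2/T,\qquad|Y(t)|\le5n^{1/2}\tau\quad(t\in\mathcal J).
\end{equation}
Let $e(t):=Y(t)-uY(t-1)$. Then $e(t)=\zeta(t)-m$ for $2\le t\le n$, $e(1)=Y(1)$, $e(n+1)=-uY(n)$, and $e(t)=0$ otherwise. For $k\in\Z$ define
$$
S_k:=\sum_tY(t)e(t+k)=\Gamma_k-u\Gamma_{k-1},\qquad R_k:=\sum_te(t)e(t+k)=S_k-uS_{k+1}.
$$
For $k=1,2,3$, using $\sum_tY(t)=0$,
$$
S_k=P_k-\sum_{t=1}^kX_u(t-k)\zeta(t)-\bar X\sum_{t=k+1}^n\zeta(t)+m\sum_{t=n-k+1}^nY(t)-uY(n+1-k)Y(n).
$$
For $k=1,2$,
$$
R_k=\sum_{t=2}^{n-k}(\zeta(t)-m)(\zeta(t+k)-m)+e(1)e(1+k)+e(n+1-k)e(n+1).
$$
By \eqref{mean} and the definition of $T$, for these values of $k$,
\begin{equation}\label{SR}
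S_k=P_k+O(n\tau^2)=O(n\tau),\qquad R_k=nr_k+O(n^{1/2}T\tau)=O(n\tau).
\end{equation}
Similarly,
\begin{equation}\label{ez}
\sum_{t=1}^n(e(t)-\zeta(t))^2+e(n+1)^2=O(n\tau^2),\qquad\text{so that}\qquad R_0=nr_0(1+O(\tau)).
\end{equation}

{\it The AR(1) fit.} The definitions give $S_0=R_0+uS_1$ and $S_0=(1-u^2)\Gamma_0-uS_1$. Therefore
\begin{equation}\label{key}
(1-u^2)\Gamma_0=R_0+2uS_1=nr_0(1+O(\tau))>0,\qquad
\wh a(u)-u=\frac{S_1}{\Gamma_0}=\frac{(1-u^2)S_1}{R_0+2uS_1}.
\end{equation}
With \eqref{SR}, this proves \eqref{e1} and \eqref{e2}. The unnormalized residual vector differs from $(e(t))_{t=1}^n$ by a vector of squared length at most $(\wh a(u)-u)^2\Gamma_0=|\wh a(u)-u||S_1|=O(n\tau^2)$. So \eqref{e4} follows from \eqref{ez} and the inequality $|x^\circ-y^\circ|\le2|x-y|/|y|$.

\smallskip
{\it The AR(3) fit.} Let $v:=(\wh\phi_1-u,\wh\phi_2,\wh\phi_3)$. Equations \eqref{YW} read $\sum_k\Gamma_{j-k}v_k=S_j$. For $j=1,2$, subtract $u$ times equation $j+1$ from equation $j$. This gives
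$$
S_0v_1+S_1v_2+S_2v_3=R_1,\qquad S_{-1}v_1+S_0v_2+S_1v_3=R_2 .
$$
Here $S_0=nr_0(1+O(\tau))$ and $S_{-1}=uS_0+R_1$. Dividing by $nr_0$ and using \eqref{SR}, we get
$$
|v_1-r_1/r_0|+|uv_1+v_2-r_2/r_0|=O(\tau|v|+\tau Tn^{-1/2}).
$$
The third equation, $|\Gamma_k|\le\Gamma_0$ and \eqref{key} give $|v_3|\le|v_1|+|v_2|+O((1-u^2)\tau)$, and $(1-u^2)\tau\le Tn^{-1/2}$. Since $\tau$ is small and $|r_1|+|r_2|\le Tn^{-1/2}$, these bounds imply $|v|=O(Tn^{-1/2})$. Substituting back proves \eqref{e3}. \hfill$\Box$
\medskip

The next proof uses two classical inequalities. Let $1<p\le2$ and let $m_1,\dots,m_n$ be martingale differences with respect to $(\mathcal A_t)$. By \cite{BE}, $\E|\sum m_t|^p\le2\sum\E|m_t|^p$. The Heyde--Brown inequality, in the form of \cite[Theorem~1]{Hae}, states that
\begin{equation}\label{HB}
\sup_x\Big|\P\Big(\sum m_t\le x\Big)-\Phi(x)\Big|\le C_p\Big(\sum\E|m_t|^{2p}+\E\Big|\sum\E[m_t^2\,|\,\mathcal A_{t-1}]-1\Big|^p\Big)^{1/(2p+1)}.
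\end{equation}

\noi{\sc Proof of Proposition \ref{P3}.} We may assume $p\le2$ and $N$ large. By \eqref{nN}, a fixed negative power of $n$ is bounded by a negative power of $N$. Apply Proposition~\ref{P1} to each unit with $\alpha=3/4$, and put $\theta_i:=T_i^2/n$. Call unit $i$ {\it regular} if $1-a_i^2>\theta_i^{4/7}$. Then
\begin{equation}\label{irr}
\P(i\text{ is not regular})\le2L\,\E\theta_i^{4\varrho/7}\le Cn^{-4\varrho/7}\le CN^{-1/2}.
\end{equation}
For a regular unit, $\tau(a_i)\le\theta_i^{1/14}\le1$ and $\tau(a_i)T_in^{-1/2}\le\theta_i^{4/7}$. Put $V_i^0:=r_{i2}-a_ir_{i1}$. By \eqref{Tb}, \eqref{e3} and \eqref{e4}, every regular unit satisfies
\begin{equation}\label{reg}
|\wh\phi_{i1}-a_i-r_{i1}|+|\wh\phi_{i2}-V_i^0|\le\Lambda_i',\qquad|\wh e_i-\zeta_i^\circ|\le C\theta_i^{1/14},
\end{equation}
where $\Lambda_i':=C\theta_i^{4/7}+CT_in^{-1/2}(1\wedge|r_{i0}-1|)$ with $C\ge1$. The inequality of \cite{BE} gives $\E|r_{i0}-1|^p\le Cn^{1-p}$. Hence, by the Cauchy--Schwarz inequality, $\E\Lambda_i'\le Cn^{-1/2}N^{-\delta}$.

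\smallskip
{\it Estimation of $\kappa_i$.} Let $i\ne j$, and let $\langle\cdot,\cdot\rangle$ be the scalar product over $1\le t\le n$. By \cite{BE} applied given the loadings, $n^{-1}\langle\zeta_i,\zeta_j\rangle$, $n^{-1}\langle\zeta_i,\eta\rangle$, $r_{i0}$ and $r_0^\eta$ are within $Cn^{-\delta}$ in $L^1$ of $b_ib_j$, $b_i$, $1$ and $1$, respectively. As normalized scalar products are bounded by $1$,
$$
\E|\langle\zeta_i^\circ,\zeta_j^\circ\rangle^2-\kappa_i\kappa_j|+\E|\langle\zeta_i^\circ,\eta^\circ\rangle^2-\kappa_i|\le CN^{-\delta}.
$$
By \eqref{irr} and \eqref{reg}, the same holds with $\wh e_i,\wh e_j$ in place of $\zeta_i^\circ,\zeta_j^\circ$. Consequently,
$$
\E\|\mathbf M-\bar\kappa\eta^\circ\eta^{\circ\top}\|_F^2\le\frac1{N^2}\sum_{i,j}\E\langle\wh e_i,\wh e_j\rangle^2-2\bar\kappa\,\E\langle\wh e_1,\eta^\circ\rangle^2+\bar\kappa^2\le CN^{-\delta}.
$$
So $|\eta^\circ|=1$ and $\|\mathbf M-\bar\kappa\eta^\circ\eta^{\circ\top}\|_F\le N^{-\delta}$ on an event $\Omega_1$ with $\P(\Omega_1)\to1$.

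Work on $\Omega_1$. If $\bar\kappa>0$, then $\wh\kappa_0=\bar\kappa+O(N^{-\delta})$ and $\wh\kappa_i=\langle\wh e_i,\eta^\circ\rangle^2+O(N^{-\delta})$ uniformly in $i$. If $\bar\kappa=0$, then $\kappa_i=0$ and $\wh\kappa_i\le N^{-\delta}\log N$. In both cases, all regular units satisfy
\begin{equation}\label{kap}
|\wh\kappa_i-\kappa_i|\le\chi_i:=C\big(N^{-\delta}+\theta_i^{1/14}+|\langle\zeta_i^\circ,\eta^\circ\rangle^2-\kappa_i|\big),
\end{equation}
and $\E\chi_i\le CN^{-\delta}$.

\smallskip
{\it Estimation of $\mu$.} We have $\E(V_i^0)^2\le2/n$, and projection onto $[-B,B]$ is a contraction. So \eqref{irr} and \eqref{reg} give
$$
\E|V_i-V_i^0|\le\E\Lambda_i'+CBN^{-1/2}+\E(V_i^0)^2/B\le Cn^{-1/2}N^{-\delta}.
$$
By \eqref{e1} and \eqref{irr}, $\E(\wh a_i-a_i)^2\le CN^{-1/2}$. Hence the centered regressors $\wh a_i^{\,\rm c}:=\wh a_i-N^{-1}\sum_j\wh a_j$, which are bounded by $2$, are within $CN^{-1/4}$ of $a_i-\E a_i$ in $L^2$. It follows that
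$$
\E\Big|\frac1N\sum_i(\wh a_i^{\,\rm c})^2-\var(a_1)\Big|\le CN^{-\delta},\qquad
\E\Big|\frac1N\sum_i\big\{\wh a_i^{\,\rm c}V_i-(a_i-\E a_i)V_i^0\big\}\Big|\le Cn^{-1/2}N^{-\delta}.
$$
Given $\eta$, the variables $(a_i-\E a_i)V_i^0$ are i.i.d.\ with mean $-\var(a_1)\bar\kappa\mu$. Their average is thus within $C(Nn)^{-1/2}$ of this mean in $L^2$. The H\"older condition gives $\var(a_1)\ge c_0$, and $\E\mu^2=1/n$. By Markov's inequality there is an event $\Omega\subset\Omega_1$ with $\P(\Omega)\to1$ on which
$$
|\wh s+\bar\kappa\mu|\le n^{-1/2}N^{-\delta},\qquad|\mu|\le n^{-1/2}\log N .
$$
On $\Omega$ we therefore have $|\wh\mu-\mu|\le n^{-1/2}N^{-\delta}$ if $\bar\kappa>0$, and $|\wh\mu|\le n^{-1/2}N^{-\delta}$ if $\bar\kappa=0$. In both cases, all regular units satisfy
\begin{equation}\label{mu}
|\wh\kappa_i\wh\mu-\kappa_i\mu|\le n^{-1/2}(N^{-\delta}+\chi_i\log N).
\end{equation}

{\it Gaussian coupling.} Put $D_i:=n^{1/2}(r_{i1}-\kappa_i\mu)+\kappa_i\nu_i$ and drop the index $i$. Represent $\nu$ as $n^{-1/2}\sum_{t=1}^n\nu(t)$ with i.i.d.\ standard normal $\nu(t)$. Shifting the index in $\sum\eta(t)\xi(t-1)$ shows that $D$ is within $Cn^{-1/2}$ in $L^2$ of $D':=\sum_{t=1}^nm_t$, where
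$$
m_t:=n^{-1/2}\big(\xi(t)y(t)+\kappa\nu(t)\big),\qquad y(t):=bc\big(\eta(t-1)+\eta(t+1)\big)+c^2\xi(t-1).
$$
Given $(\eta,b,c)$, the $m_t$ are martingale differences, and their conditional variances sum to $Q:=\kappa^2+n^{-1}\sum y(t)^2$. We have $\E[y(t)^2\,|\,b,c]=2b^2c^2+c^4=1-\kappa^2$. Given $(b,c)$, the $y(t)$ are independent within each residue class of $t$ modulo $3$. Hence $\E|Q-1|^p\le Cn^{1-p}$ by \cite{BE}. Also $\sum\E|m_t|^{2p}\le Cn^{1-p}$.

Let $F_D$ and $F_{D'}$ be the conditional d.f.s of $D$ and $D'$ given $(\eta,b,c)$. Applying \eqref{HB} conditionally and then Jensen's inequality, we get $\E\|F_{D'}-\Phi\|\le Cn^{-\delta}$. Since $\E D'^2=1$, for every $M>0$,
$$
\E\int|F_D-\Phi|\,\d x\le\E|D-D'|+2M\,\E\|F_{D'}-\Phi\|+2/M .
$$
With $M$ a small power of $n$, the right side is at most $Cn^{-\delta}$. Take an independent variable $U$, uniform on $(0,1)$, and define the quantile coupling
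$$
\gamma:=\Phi^{-1}\big((1-U)F_D(D-)+UF_D(D)\big).
$$
Given $(\eta,b,c)$, $\gamma$ is standard normal. Moreover $\E|D-\gamma|=\E\int|F_D-\Phi|\,\d x\le CN^{-\delta}$.

Carry out this construction for each unit, with independent auxiliary variables, and set
$$
\Lambda_i:=\Lambda_i'+n^{-1/2}\big\{N^{-\delta}+\chi_i(\log N+|\nu_i|)+|D_i-\gamma_i|\big\}.
$$
The pair $(\gamma_i,\Lambda_i)$ is a function of $\eta$, $\xi_i$, $(b_i,c_i)$ and the auxiliary variables of unit $i$, which proves (a). The moment bounds above prove (b). If $1-a_i^2>\Lambda_i$, then unit $i$ is regular, and (c) follows from \eqref{reg}, \eqref{kap}, \eqref{mu} and the identity
$$
A_i-a_i-n^{-1/2}D_i=(\wh\phi_{i1}-a_i-r_{i1})+n^{-1/2}(\wh\kappa_i-\kappa_i)\nu_i-(\wh\kappa_i\wh\mu-\kappa_i\mu).
$$
This completes the proof. \hfill$\Box$

\end{document}
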